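\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ModR}{\hbox{{\rm Mod-}$R$}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Prod}{\mathrm{Prod}}
\newcommand{\D}{\mathcal D}
\newcommand{\Lw}{\mathbf L_{\omega_1\omega}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\cf}{cf}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title[$\Sigma$-algebraic compactness and strongly tall cardinals]{$\Sigma$-algebraically compact modules and $\omega_1$-strongly tall cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a cardinal $\omega_1$-strongly tall if it has arbitrarily large ultrapowers by $\omega_1$-complete ultrafilters. We show that $\Add(M)\subseteq\Prod(M)$ forces $M$ to be $\Sigma$-algebraically compact unless $|M|$ is such a cardinal. The bound is optimal: a single $\omega_1$-strongly tall cardinal yields counterexamples over every ring which is not right pure-semisimple. We also determine the complete theories of the counterexamples. Further, we prove in ZFC that $\Prod(M)=\ModR$ implies that $R$ is right pure-semisimple. Finally, \v Saroch asked whether a counterexample requires an $\Lw$-compact cardinal. The answer is positive under GCH and, by way of a theorem of Apter and Gitik, consistently negative.
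\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The $\Sigma$-algebraically compact modules are the modules with a totally transcendental theory, and much of what is known about them comes from comparing direct sums with direct products; see \cite{Z} and \cite{P} for the model theory and \cite{DZ} for the comparison. Each such module $M$ satisfies $\Add(M)\subseteq\Prod(M)$. Breaz \cite{B} proved the converse under the assumption that no measurable cardinal exists. He was motivated by Modoi's problem \cite{Mo} of describing the rings with a \emph{product generator}, that is, a module $M$ with $\Prod(M)=\ModR$.

\v Saroch turned the assumption on the universe into an assumption on the module:

\begin{thm}[{\cite[Theorem 4.3]{S}}] \label{t:saroch}
A module $M$ of cardinality below every measurable cardinal satisfies $\Add(M)\subseteq\Prod(M)$ exactly when it is $\Sigma$-algebraically compact.
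\end{thm}

He deduced that a ring with a product generator of such cardinality is right pure-semisimple. He also used an $\Lw$-compact cardinal to produce large free counterexamples over small rings, and he asked whether Breaz's theorem holds when there is no $\Lw$-compact cardinal.

We find the exact range of Breaz's theorem. It holds for all modules whose cardinality is not \emph{$\omega_1$-strongly tall} (Definition~\ref{d:tall}), and each $\omega_1$-strongly tall cardinal is the cardinality of a counterexample. Over a given ring $R$, of any size, it holds for all modules if and only if $R$ is right pure-semisimple or there is no $\omega_1$-strongly tall cardinal (Theorem~\ref{t:main}). Theorem~\ref{t:theories} gives the corresponding criterion for the models of a given complete theory. These results occupy Sections~\ref{sec:examples} and~\ref{sec:range}.

In Section~\ref{sec:zfc}, a different method gives a variant of Breaz's theorem with no cardinality restriction at all. It settles Modoi's problem in ZFC: the rings with a product generator are the right pure-semisimple ones (Corollary~\ref{c:generator}).

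Section~\ref{sec:sets} answers \v Saroch's question, positively under GCH and negatively in general. The negative answer rests on a theorem of Apter and Gitik \cite{AG}, and is relative to a strong cardinal and a proper class of measurable cardinals. We show that the proper class of measurable cardinals is needed for the consistency proof. We do not decide whether the strong cardinal is needed as well.

\section{Preliminaries}
\label{sec:prelim}

We argue in ZFC, and modules are right modules over a unital ring $R$. The classes $\Add(M)$ and $\Prod(M)$ consist of the modules isomorphic to direct summands of some $M^{(I)}$ and of some $M^I$, respectively. We write $\varepsilon_i:M\to M^{(I)}\subseteq M^I$ for the $i$-th canonical embedding.

The following facts can be found in \cite{P} or \cite{Z}. All our pp-formulas have one free variable. For a pp-formula $\psi$, the subgroups $\psi(M)$ are preserved by homomorphisms and commute with direct sums and products. If $K$ is pure in $M$, then $\psi(K)=K\cap\psi(M)$. A \emph{pair} $\varphi/\psi$ consists of pp-formulas $\varphi\geq\psi$. Its \emph{index} in $M$ is $|\varphi(M)/\psi(M)|$, and $M$ \emph{opens} the pair if the index is greater than $1$. Indices are multiplicative on pure-exact sequences. Two modules are elementarily equivalent if and only if each pair has either the same finite index in both, or infinite index in both.

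A module is \emph{algebraically compact} if it is injective with respect to pure embeddings. Every module $N$ has an algebraically compact elementary extension. It also embeds purely in its double character module, which is algebraically compact and has cardinality at most $2^{2^{|N|+\aleph_0}}$.

A module $M$ is \emph{$\Sigma$-algebraically compact} if $M^{(I)}$ is algebraically compact for some, equivalently every, infinite $I$. This amounts to the descending chain condition on the subgroups $\psi(M)$, and also to total transcendence of the theory of $M$. The property passes to direct powers and to pure submodules. Hence, for such $M$, every pure submodule of a power of $M$ is a direct summand, and in particular $\Add(M)\subseteq\Prod(M)$. The ring $R$ is \emph{right pure-semisimple} if every module is $\Sigma$-algebraically compact.

\smallskip

Ultrafilters are allowed to be principal. A cardinal is \emph{$\omega$-measurable} if it is at least as large as some measurable cardinal. If $\mu$ is not $\omega$-measurable, then every $\omega_1$-complete ultrafilter is $\mu^+$-complete. A cardinal $\kappa$ is \emph{$\Lw$-compact} if every $\kappa$-complete filter extends to an $\omega_1$-complete ultrafilter. We write $\pi_\D$ for the projection of a product onto its ultraproduct by $\D$.

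Given a chain $\psi_0\geq\psi_1\geq\dotsb$ of pp-formulas, put $\psi_\infty(M)=\bigcap_{n<\omega}\psi_n(M)$. The components of a map $f$ into a direct sum are denoted by $f_j$. We need \v Saroch's version of Chase's lemma, which extends \cite[Theorem 2]{DZ}.

\begin{thm}[{\cite[Theorem 4.1]{S}}] \label{t:chase}
Let $\psi_0\geq\psi_1\geq\dotsb$ be pp-formulas and let $f:\prod_{i\in I}U_i\to\bigoplus_{j\in J}V_j$ be a homomorphism. There are $n_0<\omega$, a finite $J'\subseteq J$ and $\omega_1$-complete ultrafilters $\D_1,\dots,\D_k$ on $I$ such that $K=\bigcap_{l=1}^k\Ker(\pi_{\D_l})$ satisfies
\[f_j(\psi_{n_0}(K))\subseteq\psi_\infty(V_j)\quad\text{for all }j\in J\setminus J'.\]
\end{thm}

For nonempty $I$, we may and do assume that $k\geq1$ and that the $\D_l$ are distinct. The module $K$ is a directed union of direct summands of the product, so it is pure in it.

\begin{cor} \label{c:chase}
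Let $\psi_0\geq\psi_1\geq\dotsb$ be pp-formulas, $P$ an algebraically compact module and $h:P\to\bigoplus_{j\in J}V_j$ a homomorphism. There is $m<\omega$ such that $h_j(\psi_m(P))\subseteq\psi_\infty(V_j)$ for all but finitely many $j$.
\end{cor}

\begin{proof}
Extend the summation map $P^{(\omega)}\to P$ to $\sigma:P^\omega\to P$, and apply Theorem~\ref{t:chase} to $h\sigma$. The $\omega_1$-complete ultrafilters on $\omega$ are principal, so $K$ contains $\varepsilon_i(P)$ for some $i$. It remains to note that $h\sigma\varepsilon_i=h$.
\end{proof}

\section{Large ultrapowers and the inclusion $\Add(M)\subseteq\Prod(M)$}
\label{sec:examples}

Hamkins \cite{H} calls an uncountable cardinal $\kappa$ \emph{strongly tall} if the ultrapower embeddings given by $\kappa$-complete ultrafilters send $\kappa$ arbitrarily high. We need the $\omega_1$-complete variant of this notion. The property occurs in \cite[Conjecture 3.6]{S}; see also \cite[Section 11]{G}.

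\begin{defn} \label{d:tall}
A cardinal $\mu$ is \emph{$\omega_1$-strongly tall} if, for every cardinal $\theta$, there is an $\omega_1$-complete ultrafilter $\D$ on some set $I$ with $|\mu^I/\D|\geq\theta$.
\end{defn}

\begin{rem}
The class of $\omega_1$-strongly tall cardinals is closed upwards, and it contains all strongly tall cardinals. Its members are $\omega$-measurable, since otherwise $|\mu^I/\D|=\mu$. If $2^\mu$ is $\omega_1$-strongly tall, then so is $\mu$, because $\mathcal P(\mu)^I/\D$ embeds in $\mathcal P(\mu^I/\D)$. Finally, every $\Lw$-compact cardinal $\kappa$ is $\omega_1$-strongly tall: \cite[Proposition 3.2]{S}, applied to $\kappa^+$, shows that $2^\kappa$ is.
\end{rem}

Let $N$ be a module, $\mu>0$ a cardinal and $M=N^{(\mu)}$. Each function $g:I\to\mu$ gives a homomorphism
\[\iota_g:N^I\to M^I,\qquad \iota_g(y)(i)=\varepsilon_{g(i)}(y(i)).\]
The next proposition extends the description of ultrapowers of free modules in \cite[Theorem II.3.8]{EM}. Nothing is assumed about the size of $R$ or of $N$.

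\begin{prop} \label{p:ultra}
Let $\D$ be an $\omega_1$-complete ultrafilter on $I$, and let $G\subseteq\mu^I$ be a set of representatives modulo $\D$. The maps $\iota_g$, $g\in G$, induce an isomorphism $(N^I/\D)^{(G)}\cong M^I/\D$.
\end{prop}

\begin{proof}
Each $\iota_g$ preserves vanishing on a set in $\D$, so the induced map is well defined. Finitely many distinct members of $G$ take pairwise distinct values on a set in $\D$. This gives injectivity.

Let $x\in M^I$. By $\omega_1$-completeness, the support of $x(i)$ has a constant size $m<\omega$ on a set in $\D$. Enumerating these supports, we find $g_r:I\to\mu$ and $y_r\in N^I$ such that $x$ agrees with $\sum_{r<m}\iota_{g_r}(y_r)$ on that set. Replacing each $g_r$ by its representative in $G$ does not change the sum modulo $\D$. This gives surjectivity.
\end{proof}

\begin{thm} \label{t:examples}
Let $N$ be a module which is algebraically compact or has non-$\omega$-measurable cardinality. If $\mu$ is $\omega_1$-strongly tall, then $M=N^{(\mu)}$ satisfies $\Add(M)\subseteq\Prod(M)$.
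\end{thm}

\begin{proof}
It suffices to show that $N^{(\theta)}\in\Prod(M)$ for every cardinal $\theta$. Choose $\D$ and $G$ as in Proposition~\ref{p:ultra} with $|G|\geq\theta$. The diagonal embedding $d:N\to N^I/\D$ is pure, so it splits if $N$ is algebraically compact. If $|N|$ is not $\omega$-measurable, then $d$ is an isomorphism.

Let $u:N^{(G)}\to M^I$ send $\varepsilon_g(a)$ to the image under $\iota_g$ of the constant function with value $a$. Proposition~\ref{p:ultra} identifies $\pi_\D u$ with the split monomorphism $d^{(G)}$. Hence $u$ is a split monomorphism too.
\end{proof}

\section{The exact range of Breaz's theorem}
\label{sec:range}

For the opposite direction, we apply the counting argument of \cite[Proposition 2.3]{B} and \cite[Proposition 4.2]{S} to each factor of a chain separately.

\begin{prop} \label{p:index}
Assume that $\Add(M)\subseteq\Prod(M)$, and let $\psi_0\geq\psi_1\geq\dotsb$ be pp-formulas. For all but finitely many $n$, the index of $\psi_n/\psi_{n+1}$ in $M$ is either $1$ or $\omega_1$-strongly tall.
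\end{prop}

\begin{proof}
Put $H_n=\psi_n(M)/\psi_{n+1}(M)$, and let $E$ be the set of all $n$ such that $H_n\neq0$ and $|H_n|$ is not $\omega_1$-strongly tall. Choose an infinite cardinal $\theta$ bounding the sizes of all $\omega_1$-complete ultrapowers of the groups $H_n$, $n\in E$. Take a set $J$ with $|J|>\theta$ and a split epimorphism $f:M^I\to M^{(J)}$. Let $n_0$, $J'$, $\D_1,\dots,\D_k$ and $K$ be given by Theorem~\ref{t:chase}.

Suppose that $n\in E$ and $n\geq n_0$. Since $f$ splits, it induces a surjective homomorphism $\bar f:H_n^I\to H_n^{(J\setminus J')}$. Let $x\in H_n^I$ vanish modulo each $\D_l$. Lift $x$ to $\psi_n(M)^I$, lifting zero coordinates to zero. The lift lies in $K\cap\psi_n(M^I)\subseteq\psi_{n_0}(K)$, so $\bar f(x)=0$. Thus $H_n^{(J\setminus J')}$ is a quotient of a subgroup of $\prod_{l=1}^kH_n^I/\D_l$. This gives $|J|\leq\theta$, a contradiction. Hence $E$ is finite.
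\end{proof}

Our main theorem combines this with the previous section.

\begin{thm} \label{t:main}
Let $R$ be any ring.
\begin{enumerate}
\item Let $M$ be a module such that $|M|$ is not $\omega_1$-strongly tall. Then $\Add(M)\subseteq\Prod(M)$ if and only if $M$ is $\Sigma$-algebraically compact.
\item Assume that $R$ is not right pure-semisimple and $\mu$ is $\omega_1$-strongly tall. Then some module $M$ satisfies $\Add(M)\subseteq\Prod(M)$ without being algebraically compact. If $|R|$ is not $\omega_1$-strongly tall, we can arrange $|M|=\mu$.
\end{enumerate}
In particular, the inclusion characterizes the $\Sigma$-algebraically compact $R$-modules if and only if $R$ is right pure-semisimple or there is no $\omega_1$-strongly tall cardinal.
\end{thm}

\begin{proof}
(1) Assume $\Add(M)\subseteq\Prod(M)$. All indices in $M$ are at most $|M|$, so none is $\omega_1$-strongly tall. Proposition~\ref{p:index} now gives the descending chain condition. The converse was recalled in Section~\ref{sec:prelim}.

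(2) Some module is not $\Sigma$-algebraically compact. By the L\"owenheim--Skolem theorem, there is one of cardinality at most $|R|+\aleph_0$. Its double character module $N$ is algebraically compact but not $\Sigma$-algebraically compact. So $M=N^{(\mu)}$ is not algebraically compact, and it satisfies the inclusion by Theorem~\ref{t:examples}. If $|R|$ is not $\omega_1$-strongly tall, then neither is $2^{2^{|R|+\aleph_0}}$. In this case $|N|<\mu$ and $|M|=\mu$.
\end{proof}

The number of summands in Theorem~\ref{t:examples} is also optimal, however large $R$ and $N$ are.

\begin{thm} \label{t:rank}
Let $N$ be as in Theorem~\ref{t:examples} and not $\Sigma$-algebraically compact. Let $\mu>0$ and $M=N^{(\mu)}$. Then $\Add(M)\subseteq\Prod(M)$ if and only if $\mu$ is $\omega_1$-strongly tall.
\end{thm}

\begin{proof}
One implication is Theorem~\ref{t:examples}. Suppose that the inclusion holds and $\mu$ is not $\omega_1$-strongly tall. If $|N|$ is not $\omega$-measurable, then $|M|=\max(|N|,\mu)$ is not $\omega_1$-strongly tall, which contradicts Theorem~\ref{t:main}(1). So $N$ is algebraically compact.

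Fix a chain $\psi_0\geq\psi_1\geq\dotsb$ which descends strictly on $N$, and an infinite bound $\theta$ on the sizes of the $\omega_1$-complete ultrapowers of $\mu$. Take $J$ with $|J|>\theta$, and homomorphisms $s:N^{(J)}\to M^I$ and $f:M^I\to N^{(J)}$ with $fs=\mathrm{id}$. Let $n_0$, $J'$, $\D_1,\dots,\D_k$ and $K$ be given by Theorem~\ref{t:chase} for $f$. Partition $I$ into sets $I_l\in\D_l$.

Let $G_l\subseteq\mu^I$ be a set of representatives modulo $\D_l$, and let $G$ be the disjoint union of the $G_l$. Then $|G|\leq\theta$. For $g\in G_l$, put $P_g=N^{I_l}\subseteq N^I$ and $Q_g=N^I/\D_l$, and let $q_g:P_g\to Q_g$ be the projection. By \L o\'s's theorem, $q_g$ maps $\psi_n(P_g)$ onto $\psi_n(Q_g)$ for all $n$. The maps $\iota_g$ and Proposition~\ref{p:ultra} give homomorphisms
\[\bigoplus_{g\in G}P_g\xrightarrow{\ \iota\ }M^I\xrightarrow{\ \pi\ }\bigoplus_{l=1}^kM^I/\D_l\cong\bigoplus_{g\in G}Q_g\]
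with $\Ker(\pi)=K$ and $\pi\iota=\bigoplus_gq_g$.

Each $P_g$ is algebraically compact. By Corollary~\ref{c:chase}, there are $n_g<\omega$ and a finite $J_g\subseteq J$ with $f_j\iota(\psi_{n_g}(P_g))\subseteq\psi_\infty(N)$ for $j\notin J_g$. Fix $j\in J$ outside $J'\cup\bigcup_gJ_g$. The same corollary, applied to $\pi s\varepsilon_j:N\to\bigoplus_gQ_g$, gives $m<\omega$ and a finite $G'\subseteq G$ with $(\pi s\varepsilon_j)_g(\psi_m(N))\subseteq\psi_\infty(Q_g)$ for $g\notin G'$.

Choose $n$ larger than $n_0$, $m$ and all $n_g$ with $g\in G'$. Take $a\in\psi_n(N)\setminus\psi_{n+1}(N)$ and put $x=s\varepsilon_j(a)$. There is $p\in\bigoplus_gP_g$ with $\pi\iota(p)=\pi(x)$ such that $p_g\in\psi_n(P_g)$ for $g\in G'$ and $p_g\in\psi_{n+1}(P_g)$ for $g\notin G'$. Then $x-\iota(p)\in K\cap\psi_n(M^I)\subseteq\psi_{n_0}(K)$, and
\[a=f_j(x)=f_j(x-\iota(p))+\sum_{g\in G'}f_j\iota(p_g)+\sum_{g\notin G'}f_j\iota(p_g).\]
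The first two terms lie in $\psi_\infty(N)$ and the third in $\psi_{n+1}(N)$. This contradicts the choice of $a$.
\end{proof}

We now determine the complete theories of the counterexamples. Let $(\varphi/\psi)$ be the set of isomorphism types of indecomposable algebraically compact modules which open $\varphi/\psi$. We use three results of Ziegler \cite[6.9, 4.9 and 4.4]{Z}. In the last two, $U$ is an indecomposable algebraically compact module, and $p$ is the set of pp-formulas satisfied by a fixed nonzero element of $U$.
\begin{itemize}
\item[(Z1)] Every module is elementarily equivalent to a direct sum of indecomposable algebraically compact modules.
\item[(Z2)] If $U$ opens $\varphi'/\psi'$, then $(\varphi_*/\psi_*)\subseteq(\varphi'/\psi')$ for some pair with $\varphi_*\in p$ and $\psi_*\notin p$.
\item[(Z3)] If $\psi,\psi_*\notin p$, then $(\chi\wedge\psi)+(\chi\wedge\psi_*)\notin p$ for some $\chi\in p$.
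\end{itemize}
The proof below uses the familiar division into limited and unlimited summands; see \cite{P}.

\begin{thm} \label{t:theories}
Let $T$ be a complete theory of modules which is not totally transcendental. Then $T$ has a model $M$ with $\Add(M)\subseteq\Prod(M)$ if and only if both of the following hold:
\begin{enumerate}
\item there is an $\omega_1$-strongly tall cardinal;
\item in each chain $\psi_0\geq\psi_1\geq\dotsb$ of pp-formulas, only finitely many pairs $\psi_n/\psi_{n+1}$ have a finite index greater than $1$ in the models of $T$.
\end{enumerate}
\end{thm}

\begin{proof}
Both conditions are necessary by Proposition~\ref{p:index}; for (1), apply it to a chain which descends strictly on $M$.

Assume (1) and (2). Call a pair \emph{$T$-finite} if its index in the models of $T$ is finite. By (Z1), $T$ has a model $N$ which is a direct sum of indecomposable algebraically compact modules. Write $N=N_0\oplus N_1$, where $N_0$ collects the summands which open some $T$-finite pair, and $N_1$ collects the others.

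We claim that if $N_0$ opens $\varphi/\psi$, then some $T$-finite pair of index greater than $1$ lies between $\varphi$ and $\psi$. Indeed, one of the indecomposable summands $U$ of $N_0$ opens both $\varphi/\psi$ and a $T$-finite pair $\varphi'/\psi'$. Let $p$ be the set of pp-formulas satisfied by an element of $\varphi(U)\setminus\psi(U)$, and take $\varphi_*/\psi_*$ from (Z2).

The pair $\varphi_*/\psi_*$ is $T$-finite. Otherwise its index would exceed $|N|$ in some elementary extension $N^*$ of $N$. Then $N^*/N$ would open $\varphi_*/\psi_*$ but not $\varphi'/\psi'$. By (Z1), this contradicts $(\varphi_*/\psi_*)\subseteq(\varphi'/\psi')$.

By (Z3), there is $\chi\in p$ with $\sigma=(\chi\wedge\psi)+(\chi\wedge\psi_*)\notin p$. We can shrink $\chi$ so that $\chi\leq\varphi\wedge\varphi_*$. The pair $\chi/\sigma$ is opened by $U$, hence by $N$. It is $T$-finite, being a subquotient of $\varphi_*/\psi_*$. By the modular law, $(\chi+\psi)/(\sigma+\psi)$ has the same index as $\chi/\sigma$. This pair lies between $\varphi$ and $\psi$, which proves the claim.

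By the claim, a chain descending strictly on $N_0$ could be refined to a chain violating (2). So $N_0$ is $\Sigma$-algebraically compact. Let $P$ be an algebraically compact elementary extension of $N_1$, let $\mu$ be $\omega_1$-strongly tall, and put $M=N_0\oplus P^{(\mu)}$.

The module $P$ opens no $T$-finite pair, so these pairs have the same index in $M$ as in $N$. The other pairs have infinite index in $M$, since $N$ embeds purely in $M$. Thus $M$ is a model of $T$. For any set $J$, we have $N_0^{(J)}\in\Prod(N_0)$, and $P^{(\mu\times J)}\in\Prod(P^{(\mu)})$ by Theorem~\ref{t:examples}. Therefore $M^{(J)}\in\Prod(M)$.
\end{proof}

\begin{exm}
A nonzero free abelian group $M$ satisfies $\Add(M)\subseteq\Prod(M)$ exactly when its rank is $\omega_1$-strongly tall. No group $M$ elementarily equivalent to $\mathbb Z$ satisfies the inclusion, whatever its cardinality, because all indices in the chain $M\supseteq2M\supseteq4M\supseteq\dotsb$ equal $2$.
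\end{exm}

\section{Product generators without cardinality restrictions}
\label{sec:zfc}

By Theorem~\ref{t:main}, direct sums alone may fail to detect that a module is not $\Sigma$-algebraically compact. We show that other pure submodules of powers always detect it. Adjoining elements along the branches of a tree is a device known from black box constructions (see \cite{EM}). Here the pigeonhole principle is the only prediction required.

\begin{prop} \label{p:tree}
Let $N$ be a module which is not $\Sigma$-algebraically compact, and let $\kappa$ be an infinite cardinal. Some pure submodule $A$ of a power of $N$ is not isomorphic to a direct summand of any product of modules of cardinality at most $\kappa$.
\end{prop}

\begin{proof}
Fix pp-formulas $\psi_0\geq\psi_1\geq\dotsb$ and elements $a_n\in\psi_n(N)\setminus\psi_{n+1}(N)$. Let $\Lambda$ be the set of ordered pairs of distinct ordinals below $\kappa^+$, and let $X$ be the disjoint union of $\omega$ and $\Lambda^{<\omega}\times\kappa^+$. For $\eta\in\Lambda^\omega$ and $n<\omega$ with $\eta(n)=(\alpha,\beta)$, define two points of $X$ by
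\[\eta_n^+=(\eta\restriction n,\alpha),\qquad\eta_n^-=(\eta\restriction n,\beta).\]
Let $g_\eta:N^\omega\to N^X$ send $y$ to the function which has value $y_n$ at $n$ and at $\eta_n^+$, value $-y_n$ at $\eta_n^-$ (for each $n<\omega$), and value $0$ elsewhere. Put
\[A=N^{(X)}+\sum_{\eta\in\Lambda^\omega}\Img(g_\eta)\subseteq N^X,\qquad b_n=\sum_{r<n}\varepsilon_r(a_r)\in A.\]

\emph{Step 1: $A$ is pure in $N^X$.} A finite subset of $A$ is contained in a module $B=N^Y+\sum_{\eta\in F}\Img(g_\eta)$ with $Y\subseteq X$ and $F\subseteq\Lambda^\omega$ finite. Choose $m$ so that the sequences $\eta\restriction m$, $\eta\in F$, are distinct, and $Y$ is disjoint from $Z=\{\eta_n^+\mid\eta\in F,\ n\geq m\}$. Enlarge $Y$, and with it $B$, by the points $n$, $\eta_n^+$ and $\eta_n^-$ for $n<m$ and $\eta\in F$.

Now $B$ consists of the elements $z+\sum_{\eta\in F}g_\eta(y^\eta)$ with $z\in N^Y$ and $y^\eta\in N^{\omega\setminus m}$. Such an element has value $y^\eta_n$ at $\eta_n^+\in Z$. Hence the restriction map $B\to N^{Y\cup Z}$ is bijective, and $N^X=B\oplus N^{X\setminus(Y\cup Z)}$. So every finite subset of $A$ lies in a direct summand of $N^X$ contained in $A$, which implies purity.

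\smallskip

\emph{Step 2: no $x\in A$ satisfies $x-b_n\in\psi_n(A)$ for all $n$.} Write $x=z+\sum_{\eta\in F}g_\eta(y^\eta)$ with $z\in N^{(X)}$ and $F$ finite. Choose $n$ so that the sequences $\eta\restriction n$, $\eta\in F$, are distinct, and $z$ vanishes at $n$ and at all $\eta_n^+$, $\eta\in F$. Then $x(\eta_n^+)=y_n^\eta$ and $x(n)=\sum_{\eta\in F}y_n^\eta$. So the homomorphism
\[A\to N,\qquad w\mapsto w(n)-\sum_{\eta\in F}w(\eta_n^+)\]
sends $x$ to $0$, while it sends $b_{n+1}$ to $a_n\notin\psi_{n+1}(N)$. Therefore $x-b_{n+1}\notin\psi_{n+1}(A)$.

\smallskip

\emph{Step 3: if $h:A\to C$ is a homomorphism and $|C|\leq\kappa$, then some $c\in C$ satisfies $c-h(b_n)\in\psi_n(C)$ for all $n$.} We define $\eta$ by recursion. Given $t=\eta\restriction n$, choose distinct $\alpha,\beta<\kappa^+$ with
\[h\varepsilon_{(t,\alpha)}(a_n)=h\varepsilon_{(t,\beta)}(a_n),\]
and put $\eta(n)=(\alpha,\beta)$. Then $hg_\eta(a_0,\dots,a_{n-1},0,0,\dots)=h(b_n)$ for every $n$. For $c=hg_\eta(a_0,a_1,\dots)$, we obtain
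\[c-h(b_n)=hg_\eta(0,\dots,0,a_n,a_{n+1},\dots)\in hg_\eta(\psi_n(N^\omega))\subseteq\psi_n(C).\]

\smallskip

Finally, suppose that $s:A\to\prod_iC_i$ has a left inverse $f$, where $|C_i|\leq\kappa$ for all $i$. Step~3, applied to each component of $s$, gives an element $c$ with $c-s(b_n)\in\psi_n(\prod_iC_i)$ for all $n$. Then $x=f(c)$ contradicts Step~2.
\end{proof}

\begin{thm} \label{t:zfc}
The following are equivalent for any module $M$ over any ring:
\begin{enumerate}
\item $M$ is $\Sigma$-algebraically compact;
\item all pure submodules of powers of $M$ belong to $\Prod(M)$;
\item there is a module $C$ such that all pure submodules of powers of $M$ belong to $\Prod(C)$.
\end{enumerate}
\end{thm}

\begin{proof}
We recalled $(1)\Rightarrow(2)$ in Section~\ref{sec:prelim}, and $(2)\Rightarrow(3)$ is trivial. For $(3)\Rightarrow(1)$, apply Proposition~\ref{p:tree} with $\kappa=|C|+\aleph_0$.
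\end{proof}

We can now remove the set-theoretic assumptions from the results on product generators in \cite[Corollary 1.2]{B} and \cite[Corollary 4.4]{S}.

\begin{cor} \label{c:generator}
The following are equivalent for any ring $R$:
\begin{enumerate}
\item $R$ is right pure-semisimple;
\item $\ModR=\Prod(C)$ for some module $C$;
\item the dual of the homotopy category $\mathbf K(\ModR)$ satisfies Brown representability.
\end{enumerate}
\end{cor}

\begin{proof}
If (2) holds, then every module satisfies condition (3) of Theorem~\ref{t:zfc}, and (1) follows. The implication $(1)\Rightarrow(2)$ and the equivalence of (2) and (3) are proved in ZFC in \cite{Mo}.
\end{proof}

\section{Comparison with $\Lw$-compact cardinals}
\label{sec:sets}

By Theorem~\ref{t:main}, \v Saroch's question asks whether the existence of an $\omega_1$-strongly tall cardinal implies the existence of an $\Lw$-compact one. Goldberg \cite[Section 11]{G} treats this set-theoretic question under the Ultrapower Axiom.

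An ultrafilter on a cardinal $\lambda$ is \emph{uniform} if all its members have cardinality $\lambda$. Usuba \cite[Theorem 1.2]{U}, extending a theorem of Ketonen, proved that an uncountable cardinal $\kappa$ is $\Lw$-compact if and only if each regular $\lambda\geq\kappa$ carries a uniform $\omega_1$-complete ultrafilter. We combine this with standard arguments on indecomposable ultrafilters; the first of them goes back to Kunen and Prikry \cite{KP}.

\begin{prop} \label{p:gch}
Let $\mu$ be $\omega_1$-strongly tall, and let $\delta$ be the first measurable cardinal. If $2^\lambda<\lambda^{+\delta}$ for all $\lambda\geq\mu$, then $\mu$ is $\Lw$-compact.
\end{prop}

\begin{proof}
Suppose that a regular $\lambda\geq\mu$ carries no uniform $\omega_1$-complete ultrafilter. We first show that no cardinal in $[\lambda,\lambda^{+\delta})$ carries one. Otherwise, let $\gamma$ be the least such cardinal, with ultrafilter $\D$. As $\D$ is $\delta$-complete, $\cf(\gamma)\geq\delta$. Limit cardinals in $(\lambda,\lambda^{+\delta})$ have cofinality below $\delta$, so $\gamma=\sigma^+$ for some $\sigma\geq\lambda$.

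For every cardinal $\tau\in[\lambda,\sigma]$, each function $\gamma\to\tau$ is bounded below $\tau$ on a set in $\D$. For singular $\tau$, this follows from $\cf(\tau)<\delta$. For regular $\tau$, the image of $\D$ would otherwise be uniform on $\tau$.

Fix injections $e_\beta:\beta\to\sigma$ for $\beta<\gamma$. For each $\alpha<\gamma$, there is thus $\xi_\alpha<\sigma$ with
\[X_\alpha=\{\beta<\gamma\mid\alpha<\beta\text{ and }e_\beta(\alpha)<\xi_\alpha\}\in\D.\]
Some $\xi$ equals $\xi_\alpha$ for $\gamma$ many $\alpha$. Choose a regular $\tau\in[\lambda,\sigma]$ above $\xi$, and distinct ordinals $\alpha_\nu$, $\nu<\tau$, with $\xi_{\alpha_\nu}=\xi$. Each $\beta$ lies in $X_{\alpha_\nu}$ for at most $|\xi|$ many $\nu$. So $h(\beta)=\sup\{\nu\mid\beta\in X_{\alpha_\nu}\}$ defines a function $\gamma\to\tau$. Since $h\geq\nu$ on $X_{\alpha_\nu}$, it is bounded on no set in $\D$, a contradiction.

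Now put $\theta=(2^\lambda)^+$. By the hypothesis, $\theta<\lambda^{+\delta}$ and $\mu^\theta=2^\theta<\theta^{+\delta}=\lambda^{+\delta}$. Take an $\omega_1$-complete ultrafilter $\mathcal U$ on a set $I$, and functions $f_\alpha:I\to\mu$, $\alpha<\theta$, which are distinct modulo $\mathcal U$. They define a map $F:I\to\mu^\theta$. Let $Y\subseteq\mu^\theta$ have the least cardinality subject to $F^{-1}(Y)\in\mathcal U$. The image of $\mathcal U$ is uniform on $Y$, so $|Y|<\lambda$ by the first part of the proof. But the $\theta$ coordinate projections have distinct restrictions to $Y$. Hence $\theta\leq\mu^{|Y|}\leq2^\lambda$, which is absurd.
\end{proof}

For the consistency results, we quote the following theorems. In (K1) and (K2), it is assumed that there is no inner model with a Woodin cardinal.
\begin{itemize}
\item[(AG)] If ZFC with a strong cardinal and a proper class of measurable cardinals is consistent, then so is ZFC with a strongly tall cardinal \cite{AG}.
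\item[(K1)] The core model $\mathsf K$ exists and computes the successors of singular cardinals correctly \cite{JS}.
\item[(K2)] If $j:V\to W$ is elementary, and $W$ is transitive and closed under countable sequences, then $j\restriction\mathsf K$ is the map along the main branch of a normal iteration tree on $\mathsf K$ with last model $\mathsf K^W$ (\cite{Sch}; see also \cite{FS}).
\end{itemize}
Part (1) of the next proposition adapts the lower bound argument for strongly tall cardinals in \cite{AG}. Part (2) is well known.

\begin{prop} \label{p:core}
Assume that there is no inner model with a Woodin cardinal.
\begin{enumerate}
\item If an $\omega_1$-strongly tall cardinal exists, then $\mathsf K$ has a proper class of measurable cardinals.
\item There is no $\Lw$-compact cardinal.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\D$ be an $\omega_1$-complete ultrafilter on an ordinal $I$, with ultrapower embedding $j:V\to W$. Then (K2) applies. We use standard properties of iteration trees \cite{MS}. The critical point of an extender used on the main branch is measurable in the model to which the extender is applied. The generators of the extender lie below the image of its critical point. Every element of $\mathsf K^W$ has the form $j(f)(a)$, where $f\in\mathsf K$ and $a$ is a finite set of such generators.

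(1) Suppose that the measurable cardinals of $\mathsf K$ lie below an infinite cardinal $\rho$. Then all the generators lie below $j(\rho)$. Write the ordinal $[\mathrm{id}]_\D$ as $j(f)(a)$, where $f$ is defined on $[\rho]^{<\omega}$. The set $Y=I\cap\Img(f)$ satisfies $[\mathrm{id}]_\D\in j(Y)$, so $Y\in\D$. Since $|Y|\leq\rho$, we get $|\mu^I/\D|\leq\mu^\rho$ for every $\mu$. This bound does not depend on $\D$, so no cardinal is $\omega_1$-strongly tall.

(2) Otherwise, by Usuba's theorem, we can take $\D$ uniform on $\lambda^+$ for a singular cardinal $\lambda$. Then $\sup j[\lambda^+]\leq[\mathrm{id}]_\D<j(\lambda^+)$. By (K1), $\lambda^+$ is a successor cardinal in $\mathsf K$. So its image in each model on the main branch is regular there, and differs from the critical point of the next extender. Each ultrapower map on the branch is therefore continuous at that image, and continuity persists through direct limits. This gives $\sup j[\lambda^+]=j(\lambda^+)$, a contradiction.
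\end{proof}

\begin{thm} \label{t:question}
\leavevmode
\begin{enumerate}
\item Assume GCH. The inclusion $\Add(M)\subseteq\Prod(M)$ characterizes $\Sigma$-algebraic compactness over all rings if and only if there is no $\Lw$-compact cardinal.
\item Assume that ZFC with a strong cardinal and a proper class of measurable cardinals is consistent. Then it is consistent that there is no $\Lw$-compact cardinal and the characterization fails over every ring which is not right pure-semisimple.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Combine Theorem~\ref{t:main}, Proposition~\ref{p:gch} and the remark after Definition~\ref{d:tall}.

(2) Let $S_0$ be the theory assumed to be consistent, and let $S$ be ZFC with an $\omega_1$-strongly tall cardinal. By (AG), ZFC proves $\mathrm{Con}(S_0)\to\mathrm{Con}(S)$. In particular, $S$ is consistent.

Suppose that $S$ proves the existence of an $\Lw$-compact cardinal. By Proposition~\ref{p:core}(2), it then proves that there is an inner model with a Woodin cardinal. Cutting this model at its Woodin cardinal gives a set model of $S_0$. So $S$ proves $\mathrm{Con}(S_0)$, and hence $\mathrm{Con}(S)$. This contradicts G\"odel's second incompleteness theorem. Thus $S$ has a model without $\Lw$-compact cardinals, and Theorem~\ref{t:main}(2) applies in it.
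\end{proof}

The model just obtained is of the kind predicted by \cite[Conjecture 3.6]{S}. The conjecture assumes only the consistency of one measurable cardinal, and in that form it cannot be proved in ZFC unless $S$ is inconsistent. Indeed, by Proposition~\ref{p:core}(1), $S$ proves that some inner model has a Woodin cardinal or a proper class of measurable cardinals. In either case, ZFC with a measurable cardinal has a set model. A proof of the conjecture in ZFC would therefore make $S$ prove its own consistency.

\end{document}
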